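\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}

\title[The zombie number of toroidal grids]{A short proof of the lower bound on the zombie number of toroidal grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the probabilistic game of Zombies and Survivors, randomly placed zombies chase a survivor along random shortest paths. Bonato, Mitsche, P\'erez-Gim\'enez and Pra\l{}at proved that the zombie number of the $n\times n$ toroidal grid is at least $\sqrt n/(\omega\log n)$, for any $\omega$ tending to infinity. We give a short proof, in which the survivor runs to the right and steps up whenever a nearby zombie is ahead of him. The proof yields the bound $\Omega(\sqrt n)$. A sharper count in one of its steps yields $\Omega(n^{2/3})$, which answers a question of Pra\l{}at.
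\end{abstract}

\maketitle

\section{Introduction}

In Cops and Robbers, a team of cops pursues a robber along the edges of a graph $G$, and the \emph{cop number} $c(G)$ is the size of the smallest team that can force a capture; see the book~\cite{BN}. Zombies and Survivors is a variant in which the pursuers must always walk towards their target. Its deterministic form is due to Fitzpatrick, Howell, Messinger and Pike~\cite{FHMP}. This note concerns the probabilistic form, introduced by Bonato, Mitsche, P\'erez-Gim\'enez and Pra\l{}at~\cite{BMPP}.

\bigskip

The rules are these. First $k$ \emph{zombies} are placed on independent, uniformly random vertices of a connected graph $G$, and then the \emph{survivor} picks a vertex. In every round, each zombie moves to a neighbour that is closer to the survivor, choosing uniformly among such neighbours and independently of the other zombies. After that, the survivor moves to a neighbour or stays where he is. He is \emph{eaten} if a zombie reaches his vertex, and he wins if this never happens. Write $s_k(G)$ for his probability of winning under optimal play. The \emph{zombie number} of $G$ is
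\[
z(G)=\min\{k\ge c(G): s_k(G)\le 1/2\}.
\]

Several graph families are treated in~\cite{BMPP}, and the hardest of them is the \emph{toroidal grid} $T_n=C_n\square C_n$. Theorem~5.2 there states that
\begin{equation}\label{eq:old}
z(T_n)\ge \frac{\sqrt n}{\omega\log n}
\end{equation}
whenever $\omega=\omega(n)\to\infty$; indeed, the survivor escapes this many zombies with probability tending to $1$. The proof confines him to a box of logarithmic size, shows that the zombies reach the box at well separated times, and leads each newcomer through a sequence of turns until it trails him at distance $2$ or $3$.

Pra\l{}at~\cite{P} later proved that $z(T_n)=O(n^2)$. He also analysed the first $\lfloor n/4\rfloor$ rounds of a diagonal zigzag for the survivor, using random walk estimates in three regions of the grid. He indicated, without carrying out the extension to the whole game, that the zigzag should improve~\eqref{eq:old} to $\sqrt n/\omega$, and he asked whether $z(T_n)\ge n^{1/2+\varepsilon}$ for some $\varepsilon>0$.

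\bigskip

In Section~\ref{sec:torus} we prove~\eqref{eq:old}, in the stronger form of Theorem~\ref{thm:main}, by a different strategy. The survivor runs to the right and steps up whenever a nearby zombie is ahead of him. This costs a bounded expected number of up steps per zombie, and it can fail only if a zombie comes close from above, which is unlikely when up steps are few. We need no box, no separation of arrival times and no random walk analysis beyond one use of Chernoff's bound. In Section~\ref{sec:better} we refine one count and obtain $z(T_n)=\Omega(n^{2/3})$, answering Pra\l{}at's question.

Three ideas are taken from~\cite{BMPP}: letting zombies trail at distance $2$ or $3$, making the survivor's path independent of a zombie until that zombie is near, and tracing a zombie backwards to use its uniform start. Lemma~\ref{lem:density} is a simpler relative of \cite[Lemma~5.3]{BMPP}, and the conservation of weight behind it is also visible in the backward recursion of~\cite{P}. No result of either paper is used in our proofs.

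\bigskip

We need \emph{Chernoff's bound} for the lower tail (see~\cite{JLR}): a binomial random variable $X$ with mean $\mu$ satisfies $\Prob[X<(1-\delta)\mu]\le\exp(-\delta^2\mu/2)$ for $0<\delta<1$. In particular, for every positive integer $m$,
\begin{equation}\label{eq:chernoff}
\Prob[\Bin(6m,1/3)<m]\le e^{-m/4}.
\end{equation}
The vertex set of $T_n$ is $\Z_n\times\Z_n$, and two vertices are adjacent if they differ by $(\pm1,0)$ or $(0,\pm1)$. We assume throughout that $n\ge 8$. All constants implied by $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and \emph{a.a.s.}\ means with probability tending to $1$ as $n\to\infty$.

\section{Toroidal Grids}\label{sec:torus}

The following theorem contains~\eqref{eq:old}.

\begin{theorem}\label{thm:main}
For all $k\ge1$, we have $s_k(T_n)\ge 1-O(k^2/n)$. Hence the survivor a.a.s.\ wins against $o(\sqrt n)$ zombies, and $z(T_n)=\Omega(\sqrt n)$.
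\end{theorem}

Our survivor starts at a fixed vertex and steps either right or up in every round. As in~\cite{BMPP}, we let play continue forever, with the convention that a zombie that meets the survivor stays with him. \emph{Time} $t$ is the end of round $t$, and time $0$ is the start.

We always record the position $(x,y)$ of a zombie \emph{relative to the survivor}, with both coordinates in $(-n/2,n/2]$. Thus a right step lowers $x$ by $1$ and an up step lowers $y$ by $1$, modulo $n$. The position at time $t$ is $(x_t,y_t)$, and the distance to the survivor is $d_t=|x_t|+|y_t|$. Since the zombie's own move lowers $|x|$ or $|y|$ by $1$, we have the following facts.
\begin{enumerate}
\item[(a)] The sequence $d_t$ never increases, and it falls by at most $2$ in a round.
\item[(b)] A non-positive coordinate stays non-positive, unless a step of the survivor \emph{wraps} it around the torus to the value $\lfloor n/2\rfloor$.
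\item[(c)] If $x_t\le0$ and the next step is to the right, then $d_{t+1}=d_t$, unless $x$ wraps or the zombie meets the survivor. The same holds for $y$ and up steps.
\end{enumerate}
A zombie is \emph{close} if its distance is at most $3$. By (a) and (b), a close zombie stays close, and its non-positive coordinates stay non-positive. The positions that are close and above the survivor form the set
\[
D=\{(x,y): y\ge1,\ |x|+y\le3\}.
\]

A \emph{route} is an infinite sequence of right and up steps, fixed in advance. The next two lemmas concern a single zombie, with a uniformly random start, chasing a survivor who follows a route. The \emph{axes} are the lines $x=0$ and $y=0$.

\begin{lemma}\label{lem:density}
For every route, time $t$ and position $v$, the probability that the zombie is at $v$ at time $t$, and is off the axes at all earlier times, is at most $1/n^2$.
\end{lemma}

\begin{proof}
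We use induction on $t$, the case $t=0$ being clear. For $t\ge1$, the route and $v$ determine the position $w$ of the zombie just before the survivor's step in round $t$. The zombie came to $w$ from a neighbour that is off the axes and farther from the origin. There are at most two such neighbours: if $w$ is off the axes, then two of its four neighbours are nearer to the origin, and if $w$ is on an axis, then two of them lie on that axis. A zombie off the axes has at least two available moves, so it makes any given move with probability at most $1/2$. The probability in question is therefore at most $2\cdot\frac12\cdot n^{-2}$.
\end{proof}

\begin{lemma}\label{lem:above}
For every route with $N<\infty$ up steps, the probability that the zombie is in $D$ at some time is $O((N+1)/n)$.
\end{lemma}

\begin{proof}
We may assume that $N<n/2$. Say that the zombie \emph{draws level} at the first moment, possibly in the middle of a round, at which $y=0$. From then on $-N\le y\le0$, so it can visit $D$ only before it draws level.

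Until it draws level, the zombie has at least one vertical move and at most two horizontal moves available, so in each round it moves vertically with probability at least $1/3$. Each such move lowers $|y|$ by $1$, while the survivor's steps raise $|y|$ by at most $N$ in total. By~\eqref{eq:chernoff}, given the play up to any time $r$, and for any positive integer $m\ge|y_r|+N$,
\begin{equation}\label{eq:level}
\Prob[\text{the zombie has not drawn level by time } r+6m]\le e^{-m/4}.
\end{equation}
Taking $r=0$ and $m=n$, we see that the probability of a visit to $D$ at time $6n$ or later is at most $e^{-n/4}$.

Now suppose that the zombie is in $D$ at time $t$, so that it has not yet drawn level. Let $s\le t$ be the first time at which it is in $D$ or has $x=0$. It is off the axes at all times before $s$. If $u$ is the number of up steps in rounds $s+1,\dots,t$, we claim that
\begin{equation}\label{eq:window}
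(x_s,y_s)\in W(u):=D\cup\{(0,y):|y|\le 2u+3\}.
\end{equation}
Only the case $x_s=0$ needs proof. In this case, for $s\le r\le t$ we have $d_r\le d_s\le\lfloor n/2\rfloor$ and $y_r\ne0$, so $|x_r|<\lfloor n/2\rfloor$. Thus $x$ does not wrap, and it stays non-positive by (b). By (a) and (c), the distance then falls only in rounds with an up step, and by at most $2$ in each. Hence $|y_s|=d_s\le d_t+2u\le 2u+3$, as claimed.

We have $W(u)\subseteq W(N)$ and $|W(N)|\le4N+13$. Summing the bound of Lemma~\ref{lem:density} over the times $s<6n$ and the positions in $W(N)$, we find that the probability of a visit to $D$ is at most
\[
6n\cdot\frac{4N+13}{n^2}+e^{-n/4}=O\left(\frac{N+1}{n}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The survivor uses the following rule.
\begin{quote}
\emph{Step up if, at the start of the round, some close zombie has $x>0$. Otherwise step right.}
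\end{quote}

Suppose that no zombie starts within distance $1$ of him and that no zombie is ever in $D$. We show by induction that $d_t\ge2$ for all zombies and all $t$, so that he wins. If $d_t\ge4$, then $d_{t+1}\ge2$ by (a). If $d_t\in\{2,3\}$, then $y_t\le0$ because the zombie is not in $D$, and if the next step is to the right, then also $x_t\le0$ by the rule. Whichever step is taken, (c) gives $d_{t+1}=d_t$.

Next we count up steps. A close zombie has $x\le3$. As long as $x>0$, this coordinate cannot increase, and in each round the zombie lowers it with probability at least $1/2$. Once $x\le0$, it stays so. Hence the number of rounds in which a given zombie calls for an up step is stochastically dominated by the number $H$ of tosses of a fair coin needed to obtain three heads. As $\E H=6$, the expected number of up steps in a game with at most $k$ zombies is at most $6k$.

Finally, fix one zombie. Run the game without it, using the same randomness for the other zombies, and let $R$ be the resulting sequence of steps. Then $R$ is independent of the fixed zombie's start and random choices, and its number $N$ of up steps satisfies $\E N\le6k$. In the real game, the survivor follows $R$ up to the time at which the fixed zombie first becomes close. If this zombie ever visits $D$, then it is in $D$ at that very time, since a close zombie with $y\le0$ keeps $y\le0$. So it also visits $D$ when it plays alone against the route $R$. Conditioning on $R$ and applying Lemma~\ref{lem:above}, we see that this has probability $O((\E N+1)/n)=O(k/n)$.

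Each zombie starts within distance $1$ of the survivor with probability $5/n^2$. A union bound over the zombies now gives
\[
1-s_k(T_n)\le k\left(\frac5{n^2}+O\left(\frac kn\right)\right)=O\left(\frac{k^2}{n}\right).\qedhere
\]
\end{proof}

\section{An Improved Bound}\label{sec:better}

The same strategy withstands many more zombies.

\begin{theorem}\label{thm:better}
For all $k\ge1$, we have $s_k(T_n)\ge1-O(k/n+k^3/n^2)$. Hence the survivor a.a.s.\ wins against $o(n^{2/3})$ zombies, and $z(T_n)=\Omega(n^{2/3})$.
\end{theorem}

In Lemma~\ref{lem:above} we allowed all $N$ up steps to contribute for every value of $s$. In fact, only those made soon after time $s$ are likely to matter.

\begin{lemma}\label{lem:better}
For every route with $N<\infty$ up steps, the probability that a single zombie, with a uniformly random start, is in $D$ at some time is $O(1/n+N^2/n^2)$.
\end{lemma}

\begin{proof}
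Again assume that $N<n/2$, and let $s$ be the first time at which the zombie is in $D$ or has $x=0$. Put $m=3N+3+\lceil\sqrt n\,\rceil$, and let $u_r$ be the number of up steps in rounds $r+1,\dots,r+6m$. Each up step is counted at most $6m$ times, so $\sum_{r\ge0}u_r\le6mN$.

By~\eqref{eq:window}, a visit to $D$ requires $|y_s|\le2N+3$. Given the play up to time $s$, with this inequality holding, \eqref{eq:level} shows that the probability of a visit at time $s+6m$ or later is at most $e^{-m/4}$. An earlier visit forces $(x_s,y_s)\in W(u_s)$, again by~\eqref{eq:window}. As before, visits at time $6n$ or later have probability at most $e^{-n/4}$. By Lemma~\ref{lem:density}, the probability of a visit to $D$ is therefore at most
\[
\sum_{r=0}^{6n-1}\frac{4u_r+13}{n^2}+e^{-m/4}+e^{-n/4}\le\frac{24mN+78n}{n^2}+O\left(\frac1n\right).
\]
Since $mN=O(N^2+n)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:better}]
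Repeat the proof of Theorem~\ref{thm:main} with Lemma~\ref{lem:better} in place of Lemma~\ref{lem:above}. The number $N$ of up steps of $R$ is at most a sum of $k-1$ random variables, each stochastically dominated by $H$. Since $\E H^2=42$, the Cauchy--Schwarz inequality gives $\E N^2\le42k^2$. So each zombie visits $D$ with probability $O(1/n+k^2/n^2)$, and the union bound completes the proof.
\end{proof}

The order of $z(T_n)$ now lies between $n^{2/3}$ and $n^2$, and we do not know what it is. Lemma~\ref{lem:better} still allows all the up steps to come in a single burst. It would be interesting to decide whether the strategy above succeeds against a linear number of zombies.

\end{document}
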